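\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\DeclareMathOperator{\mst}{MST}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cl}{cl}
\newcommand{\eps}{\varepsilon}
\newcommand{\rK}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}

\title{How local can the search for a minimum spanning tree be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study local search for the minimum spanning tree (MST) of the complete graph $K_n$ with independent random edge weights. A step replaces a connected induced subgraph of the current graph, having at most $k$ edges, by the MST on its vertex set. We prove that for every connected starting graph with $m$ edges, the least $k$ for which the MST can be reached is $m^{1/6}$ up to polylogarithmic factors, with high probability. This answers a question of Addario-Berry, Barrett and Corsini. In particular, from any spanning tree the threshold is $n^{1/6+o(1)}$, roughly the square root of the diameter of the MST. By contrast, from any spanning tree, steps of polylogarithmic size are enough to reach a tree of asymptotically optimal weight.
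\end{abstract}

\maketitle

\section{Introduction}

A local search algorithm improves a candidate solution by repeatedly optimizing a small part of it. The first thing to ask about such an algorithm is how large the parts must be for the optimum to be reachable. For the minimum spanning tree problem, exchanging one edge at a time is enough, and even random exchanges succeed in polynomial time \cite{NW}. An exchange is not a local operation, however, since it involves a whole cycle and that cycle may be very long.

Addario-Berry, Barrett and Corsini \cite{ABC} introduced a model which accounts for this. The edges of $K_n$ receive independent random weights, and a step replaces a connected induced subgraph of the current graph by the minimum spanning tree on the same vertices. They measured a step by the \emph{weight} of the replaced subgraph, and showed that for Uniform$[0,1]$ weights the threshold for reaching the MST is $1$, for every starting graph. A subgraph of small weight can still be very large. Indeed, the steps in \cite{ABC} run along paths of the MST, whose diameter is of order $n^{1/3}$ \cite{ABR}. They therefore asked \cite[Section~4.2]{ABC} what happens when a step is measured by its \emph{number of edges}. They expected the threshold to tend to infinity, and left open both its order of growth, even for the starting graph $K_n$, and its dependence on the starting graph.

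In this work we answer the question for all starting graphs. Up to polylogarithmic factors, the threshold depends only on the number $m$ of edges of the starting graph, and equals $m^{1/6}$. The exponent comes from the fact that the MST is three-dimensional. This is known for its scaling limit \cite{ABGM} and its local limit \cite{AB,NT,Mak}; we need, and prove, a version which holds around every vertex at intermediate scales.

\subsection{Precise statement of the results}

Let $\rK_n=(K_n,(X_e))$ be the complete graph on $[n]$ with independent, identically distributed, positive edge weights whose law has no atoms. Write $M=\mst(\rK_n)$. For $S\subset[n]$, write $\mst(S)$ for the minimum spanning tree of the weighted complete graph on $S$.

Let $H$ be a connected spanning subgraph of $K_n$. If $H[S]$ is connected, the \emph{move on $S$} replaces the edges of $H[S]$ by those of $\mst(S)$. As in \cite{ABC}, let $\cost'(\rK_n,H)$ be the least $k$ such that $H$ can be turned into $M$ by a sequence of moves, each of which replaces a subgraph with at most $k$ edges. An event occurs \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$. Our main result is the following.

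\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $(H_n,n\ge1)$ be any sequence of connected spanning subgraphs of $K_n$, and let $m_n$ be the number of edges of $H_n$. Then with high probability
\[
\frac{m_n^{1/6}}{\log^C n}\le \cost'(\rK_n,H_n)\le m_n^{1/6}\log^C n .
\]
\end{thm}

Thus the cost is $n^{1/6+o(1)}$ for the path, the star and every other tree, and each exponent in $[1/6,1/3]$ occurs for some starting graph. For trees, large steps are needed only to reach the exact optimum.

\begin{thm}\label{thm:approx}
Suppose that the weights are Uniform$[0,1]$. For every $a>0$ there is $C$ such that, for any sequence $(H_n,n\ge1)$ of spanning trees, the following holds with high probability. Moves replacing at most $\log^Cn$ edges can turn $H_n$ into a tree which has at most $n/\log^an$ edges outside $M$, and whose weight exceeds that of $M$ by at most $1/\log^an$.
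\end{thm}

Since the weight of $M$ tends to $\zeta(3)$ \cite{Frieze}, this tree is asymptotically optimal. Finally, for the starting graph $K_n$ a short argument removes the logarithms from Theorem~\ref{thm:main}.

\begin{prop}\label{prop:clique}
Both $n^{-1/3}\cost'(\rK_n,K_n)$ and its reciprocal are bounded in probability.
\end{prop}

\subsection{Overview of the proof}\label{sec:overview}

Moves depend only on the order of the weights, so from now on the weights are exponential with mean $1$. We write $H=H_n$, $m=m_n$ and $L=\log n$. The notation
\[
f\lesssim g
\]
means that $f\le L^Cg$ for all large $n$, where $C$ is an absolute constant. By Markov's inequality, if $\E Z\lesssim g$ for a non-negative $Z$, then whp $Z\lesssim g$. The \emph{size} of the move on $S$ is $|S|$. For upper bounds it is enough to control sizes.

\begin{fact}\label{fact:size}
The move on $S$ can be carried out by a sequence of moves, each replacing at most $|S|$ edges.
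\end{fact}

\begin{proof}
If the current graph on $S$ has a cycle, make the move on an induced cycle. If it is a tree other than $\mst(S)$, then some pair in $S$ is lighter than an edge of the path joining its ends; make the move on that path. Each such move strictly reduces the weight, so the process ends at $\mst(S)$.
\end{proof}

Let $p_\eta=(1+\eta)/n$, let $G(\eta)$ be the graph of edges of weight at most $p_\eta$, and let $\cC(\eta)$ be the vertex set of its largest component. Write $\beta_{xy}$ for the greatest weight on the path of $M$ from $x$ to $y$. By Kruskal's algorithm, $x$ and $y$ are connected in $G(\eta)$ if and only if $\beta_{xy}\le p_\eta$. Let $B(x,r)$ be the ball of radius $r$ about $x$ for the graph distance in $M$. Call an edge of $M$ \emph{bare} if both its ends have degree at most two in $M$. Both halves of Theorem~\ref{thm:main} rest on the next result.

\begin{thm}\label{thm:geometry}
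Let $\eta_*=L^4n^{-1/3}$. With high probability the weighted tree $M$ has the following properties.
\begin{itemize}
\item[(i)] $M\subset G(L^2)$, and $M$ has maximum degree at most $2L^2$. For $\eta\in[\eta_*,1]$, the sets $\cC(\eta)$ increase with $\eta$ and have size $\Theta(\eta n)$, and every component of $G(-\eta)$ has $\lesssim\eta^{-2}$ vertices.
\item[(ii)] For every vertex $x$ and all $r,\eta$ with $\eta_*\le 1/r\le\eta\le1$,
\[
|B(x,r)|\lesssim r^3,\qquad |B(x,r)\cap\cC(\eta)|\lesssim\eta r^3,\qquad |B(x,L^{10}r)\cap\cC(\eta)|\ge4\eta r^3 .
\]
\item[(iii)] Every path of $M$ with at least $L^3$ vertices contains a bare edge.
\end{itemize}
\end{thm}

We assume these properties until the appendix, where they are proved. We also use the standard fact that whp $G(L^2)$ has maximum degree at most $2L^2$.

\medskip\noindent\textbf{A construction of the weights.}
Given $M$ and its weights, the variables $X_e-\beta_e$, $e\notin M$, are independent exponentials. We may therefore generate $\rK_n$ as follows. First sample the weighted tree $M$ on a set of $n$ \emph{sites}. Give each pair $e$ of sites an independent Poisson process $\Pi_e$ of rate $1$ on $(0,p_{L^2}]$, and let $\Pi=\{(e,t):t\in\Pi_e\}$. Assign the \emph{labels} $[n]$ to the sites by an independent uniform bijection, and give each pair of labels an independent exponential $Y_e$. For $e\notin M$, let $X_e$ be the first point of $\Pi_e$ above $\beta_e$, or $p_{L^2}+Y_e$ if there is none. The graph $H$ is a graph on the labels, so it is placed uniformly at random relative to anything built on the sites.

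\medskip\noindent\textbf{Lower bound of Theorem~\ref{thm:main}.}
An edge can be removed only with the help of a short path of lighter edges, and any edges of this path outside $M$ must later be removed in turn. Read backwards, the search is thus a growth process which starts from $M$ and adds shortcuts. There are about $\eta^3n$ edges in $G(\eta)\setminus M$, so $H$ contains one of them once $\eta\approx(n/m)^{1/3}$. A ball of radius $k$ contains about $(\eta k^3)^2\eta/n\approx k^6/m$ such edges. If $k\ll m^{1/6}$, the shortcuts are too far apart to help one another, and the process stalls. Section~\ref{sec:lower} makes this precise.

\medskip\noindent\textbf{Upper bound of Theorem~\ref{thm:main}.}
The difficulty is that a move on $S$ inserts all of $\mst(S)$, and inserting a single wrong edge of weight close to $1/n$ can make $M$ unreachable. We steer the search through a sequence of trees of small diameter, which we call \emph{scaffolds}, before unfolding the last of them into $M$. A scaffold is obtained by cutting $M$ into pieces and joining the pieces by other light edges. Cutting and splicing $M$ was used by Angel, Flaxman and Wilson \cite{AFW} to build light trees of small depth. Here the splicing edges have nearly critical weights, and these weights decrease from one scaffold to the next as the pieces grow.

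\begin{prop}\label{prop:scaffolds}
Let $\alpha$ be a sufficiently large constant, let $\delta=L^{-\alpha}$, and suppose that $m\le\delta^{15}n^2$. Fix a spanning tree $T_0$ of $H$. With high probability there are spanning trees $P_0,\ldots,P_J=M$ such that the following hold, with implicit constants independent of $\alpha$.
\begin{itemize}
\item[(a)] $P_0$ has at most $\delta^3n$ edges outside $M$, each of weight at most $2/n$, and it can be reached from $T_0$ by moves of size $\lesssim\delta^{-5/2}$.
\item[(b)] For $1\le j\le J$, the tree $P_j$ can be reached from $P_{j-1}$ by moves of size $\lesssim\delta^{-3/2}m^{1/6}$.
\item[(c)] For every edge $xy$ of $H$ outside $M$, there are $j$ and a set $S\supset\{x,y\}$ with $|S|\lesssim\delta^{-3/2}m^{1/6}$ and $P_j[S]=\mst(S)$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of the upper bound of Theorem~\ref{thm:main}, and of Theorem~\ref{thm:approx}]
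Suppose the move on $S$ turns a tree $T$ into $T'$. Then for any set $E$ of edges it turns $T\cup E$ into $T'\cup E'$, where $E'$ consists of the edges of $E$ not contained in $S$.

If $m\le\delta^{15}n^2$, apply to $H$ the moves which lead from $T_0$ through $P_0,\ldots,P_J$. On reaching $P_j$, also make the moves given by (c) for this $j$; they do not change $P_j$. Every edge of $H$ outside $M$ is contained in one of the sets used, so the final graph is $M$.

If $m>\delta^{15}n^2$, apply the proposition with $T_0$ in place of $H$ to reach a graph containing $M$. Remove each remaining edge by the move on the path of $M$ between its ends. Since $\E\diam(M)=O(n^{1/3})$ \cite{ABR}, whp these moves have size at most $Ln^{1/3}\le L\delta^{-5/2}m^{1/6}$. In both cases Fact~\ref{fact:size} gives the upper bound.

Theorem~\ref{thm:approx} follows from (a) with $\alpha\ge a$, since the weights $1-e^{-X_e}\le X_e$ are uniform.
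\end{proof}

The rest of the paper is organized as follows. Section~\ref{sec:lower} proves the lower bound of Theorem~\ref{thm:main} and Proposition~\ref{prop:clique}. Section~\ref{sec:scaffolds} constructs the scaffolds and proves parts (b) and (c) of Proposition~\ref{prop:scaffolds}, and Section~\ref{sec:first} proves part (a). Section~\ref{sec:conclusion} lists some questions, and Appendix~\ref{app:geometry} proves Theorem~\ref{thm:geometry}.

\section{The lower bound}\label{sec:lower}

We define \emph{$k$-admissible} edges by induction on their weight. An edge is $k$-admissible if it belongs to $M$, or if its ends are joined by a path of at most $k$ lighter $k$-admissible edges.

\begin{lemma}\label{lem:admissible}
If $\cost'(\rK_n,H)\le k$, then every edge of $H$ is $k$-admissible.
\end{lemma}

\begin{proof}
We use backward induction along the sequence of moves. The final graph is $M$. An edge deleted by the move on $S$ is heavier than every edge of the path joining its ends in $\mst(S)$. This path has at most $|S|-1\le k$ edges, and all of them are present after the move.
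\end{proof}

The \emph{span} of a pair is the distance in $M$ between its ends. The next lemma is deterministic. Its proof is in the spirit of the Aizenman--Lebowitz argument for bootstrap percolation \cite{AL}.

\begin{lemma}\label{lem:stall}
Let $E$ be the set of edges outside $M$ in one component of $G(\eta)$, and let $s\ge2$ be an integer. Suppose that every ball $B(x,3sk)$ contains fewer than $s$ edges of $E$. Then every $k$-admissible edge of $E$ has span less than $sk$.
\end{lemma}

\begin{proof}
List the $k$-admissible edges of $E$ in increasing order of weight as $e_1,e_2,\ldots$. Let $\gamma_i$ be the path of $M$ joining the ends of $e_i$, and let $F_i=\gamma_1\cup\dots\cup\gamma_i$. The ends of $e_i$ are joined by a path of at most $k$ edges from $M\cup\{e_1,\ldots,e_{i-1}\}$, so $F_i$ has at most $k$ more edges than $F_{i-1}$. Say that a component of $F_i$ has \emph{load} $u$ if it contains exactly $u$ of $\gamma_1,\ldots,\gamma_i$. By induction, such a component has at most $uk$ edges. It thus suffices to show that all loads are less than $s$.

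Suppose this first fails for $F_i$. If the component containing $\gamma_i$ has load at most $2s$, then it lies in a ball of radius $2sk$, contrary to the hypothesis. Otherwise, walk along $\gamma_i$ until the components of $F_{i-1}$ met so far have total load at least $s$. Their total load is then less than $2s$. Together with the part of $\gamma_i$ traversed, they form a subtree with at most $2sk+k$ edges, whose vertex set contains at least $s$ edges of $E$. This is again a contradiction.
\end{proof}

We record an estimate which is also used later. For any vertex $x$, any set $U$ and $\eta\in[\eta_*,1]$,
\begin{equation}\label{eq:intensity}
\sum_{y\in U\setminus\{x\}}(p_\eta-\beta_{xy})_+=\int_0^{p_\eta}\big|\{y\in U\setminus\{x\}:\beta_{xy}\le t\}\big|\,dt\lesssim\frac{\eta|U|}{n}+\frac1{\eta n}.
\end{equation}
Indeed, the integrand is always at most $|U|$, and at $t=p_{-u}$ with $u\in[\eta,1]$ it is $\lesssim u^{-2}$ by Theorem~\ref{thm:geometry}(i).

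\begin{proof}[Proof of the lower bound of Theorem~\ref{thm:main}]
Let $a$ be a large constant and set
\[
\eta=L^a(n/m)^{1/3},\qquad r=L^{-3a/4}m^{1/6},\qquad s=\lceil L\rceil,\qquad k=\lfloor r/(3s)\rfloor .
\]
Then $\eta^3r^6/n=L^{-3a/2}$, $r^3/n\le L^{-9a/4}$ and $\eta r\ge1$. By Lemma~\ref{lem:admissible}, it suffices to show that whp some edge of $H$ is not $k$-admissible.

Suppose first that $\eta\le1$, and let $E$ be the set of edges of $G(\eta)\setminus M$ inside $\cC(\eta)$. Given $M$, the pairs $e\notin M$ inside $\cC(\eta)$ belong to $E$ independently, with probabilities at most $p_\eta-\beta_e$. By \eqref{eq:intensity} and Theorem~\ref{thm:geometry}(ii), the expected number of edges of $E$ in $B(x,r)$ is
\[
\lesssim\eta r^3\Big(\frac{\eta^2r^3}{n}+\frac1{\eta n}\Big)\le 2L^{-3a/2}.
\]
For large $a$ the expectation is at most $1$, so the ball contains $s$ such edges with probability at most $1/s!=o(1/n)$. By Lemma~\ref{lem:stall}, whp no edge of $E$ with span greater than $r$ is $k$-admissible.

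By Theorem~\ref{thm:geometry}, there are $\Omega(\eta^2n^2)$ pairs in $\cC(\eta/2)$ with span greater than $r$. Each belongs to $E$ with probability at least $\eta/(3n)$, so whp $\Omega(\eta^3n)$ of them do. As degrees are at most $2L^2$, these include a matching of size $\nu=\Omega(\eta^3n/L^2)$. Now assign the labels. The number of edges of the matching which fall in $H$ has mean $\mu=\nu m/\binom n2=\Omega(L^{3a-2})$, and second moment at most $\mu+\mu^2\binom n2/\binom{n-2}2$. By Chebyshev's inequality it is positive whp.

Now suppose that $\eta>1$, and let $E$ be the set of all edges of $G(L^2)\setminus M$. The expected number of them in $B(x,r)$ is $\lesssim r^6/n\le L^{-3a/2}$. As before, whp all $k$-admissible edges of $G(L^2)$ have span at most $r$. The expected number of edges of $E$ with span at most $r$ is $\lesssim r^3$, so whp $G(L^2)$ has at most $2n$ admissible edges. Once the labels are assigned, the expected number of these in $H$ is at most $5m/n$. But whp $H$ has at least $L^2m/(2n)$ edges in $G(L^2)$.
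\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clique}]
Removing each edge outside $M$ by the move on its path in $M$ gives $\cost'(\rK_n,K_n)\le\diam(M)+1$, by Fact~\ref{fact:size}. The upper bound follows from \cite{ABR}.

For the lower bound let $\eta=an^{-1/3}$. If $a$ is large then $|\cC(\eta/2)|\ge n^{2/3}$ with probability close to $1$ \cite{BR}. Hence, with probability close to $1$, some edge outside $M$ has weight in $(p_0,p_\eta]$. The expected number of edges with weight in this interval whose ends are joined by a path of at most $cn^{1/3}$ lighter edges is at most
\[
n^2\cdot\frac\eta n\sum_{1\le i\le cn^{1/3}}n^{i-1}p_\eta^i\le ace^{ac}.
\]
Take $c$ small and apply Lemma~\ref{lem:admissible}.
\end{proof}

\section{The scaffolds}\label{sec:scaffolds}

In this section and the next we assume the hypotheses of Proposition~\ref{prop:scaffolds}. Implicit constants never depend on $\alpha$. Thus a quantity which is $\lesssim\delta^{1/2}$ tends to zero once $\alpha$ is large. The scaffolds are built on the sites, without reference to the labels.

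Let $c_0$ be an absolute constant, chosen below, and set
\[
\eps=\delta^3(n/m)^{1/3},\qquad r_0=\lceil L^{c_0}/\delta\rceil,\qquad r^*=L^{c_0}(n/\eps^3)^{1/6}=L^{c_0}\delta^{-3/2}m^{1/6}.
\]
Then $\eps^3n\ge\delta^{-6}$ and $r^*\le L^{c_0}\delta n^{1/3}$, so all the scales used below lie in the range of Theorem~\ref{thm:geometry}. Let $J_0$ be least with $2^{J_0}r_0\ge r^*$, and let $J=J_0+\lceil\log_2n\rceil$. For $0\le j\le J$ put
\[
r_j=2^{\min(j,J_0)}r_0,\qquad \eps_j=2^{-j}\delta+\Big(1-\frac j{2J}\Big)\eps,\qquad q_j=p_{\eps_j},\qquad\cC_j=\cC(\eps_j).
\]
One checks directly that
\begin{equation}\label{eq:scales}
\eps_jr_j\ge L^{c_0},\qquad \frac{\eps_j}{2J}\le\eps_j-\eps_{j+1}\le\frac{\eps_j}2,\qquad\eps_j\lesssim\frac1{r_j}+\eps,\qquad\eps_{J_0}\lesssim\eps .
\end{equation}

\subsection{Cells and links}

\begin{lemma}\label{lem:cells}
There are sets $F_0\supset F_1\supset\dots\supset F_{J_0}=\dots=F_{J-1}$ of vertex-disjoint edges of $M$, whose ends have degree two in $M$, such that for each $j<J$ the following hold.
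\begin{itemize}
\item[(i)] Each component of $M-F_j$ has diameter $\lesssim r_j$, and its number of vertices is at least $r_j^3$ and $\lesssim r_j^3$.
\item[(ii)] One can choose $v_j=\lceil\eps_{j+1}r_j^3\rceil$ vertices of $\cC_{j+1}$ in each component, so that no chosen vertex is an end of an edge of $F_j$ and no two chosen vertices are adjacent in $M$.
\end{itemize}
\end{lemma}

\begin{proof}
Root $M$ at any site and let $h_j=6\lceil L^{10}\rceil r_j$. Put an edge $uv$, where $u$ is the parent of $v$, in $F_j$ if two conditions hold. First, for some $i\ge1$ it is the first bare edge on the path to $v$ from the ancestor of $v$ at depth $ih_j$. Second, $v$ has a descendant at distance $h_j$.

These sets are nested, their edges are disjoint, and the ends of their edges have degree two. By Theorem~\ref{thm:geometry}(iii), the ends of such an edge have depth in $[ih_j,ih_j+L^3]$, and every downward path of length $3h_j$ contains an edge of $F_j$. So the components have diameter at most $6h_j$, and therefore have $\lesssim r_j^3$ vertices.

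The top vertex of a component has depth in $[ih_j,ih_j+L^3]$ for some $i\ge0$, and has a descendant $z$ at depth $(i+\frac12)h_j$. (For the root, this holds because balls of radius $h_j$ have fewer than $n$ vertices.) The ball $B(z,h_j/3)$ lies in the component and meets no edge of $F_j$. By Theorem~\ref{thm:geometry}(ii) it has at least $r_j^3$ vertices, and it contains at least $4\eps_{j+1}r_j^3\ge2v_j$ vertices of $\cC_{j+1}$. At least half of the latter lie in one class of the bipartition of $M$.
\end{proof}

We call the edges of $F_j$ the \emph{cuts} of stage $j$, the components of $M-F_j$ the \emph{cells}, and the chosen vertices the \emph{ports}. There are ports on both sides of a cut and $M[\cC_{j+1}]$ is connected, so the cuts lie inside $\cC_{j+1}$. The number $\kappa_j$ of cells satisfies $n/r_j^3\lesssim\kappa_j\le n/r_j^3$.

A \emph{candidate} of stage $j$ is a point $(e,t)\in\Pi$ such that $t\in(q_{j+1},q_j]$ and $e$ joins ports of two different cells. The candidates between different pairs of cells form independent, identically distributed Poisson processes, each with mean $\mu_j=v_j^2(q_j-q_{j+1})$. By \eqref{eq:scales},
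\[
\kappa_j\mu_j\gtrsim(\eps_jr_j)^3\ge L^{3c_0}\quad\text{for }j<J_0,\qquad\quad \mu_j\gtrsim\eps^3r_j^6/n\ge L^{6c_0}\quad\text{for }J_0\le j<J .
\]
The implicit constants here do not depend on $c_0$. We fix $c_0$ so that both left sides are at least $L^3$.

We now select some candidates as the \emph{links} of stage $j$.
\begin{itemize}
\item For $j<J_0$, run breadth-first search on the cells from a uniformly random cell. At each cell, examine the candidates in increasing order of $t$, and keep those which lead to a new cell. The procedure stops and \emph{fails} if it does not find all cells within depth $L$.
\item For $J_0\le j<J$, regard the cells as the nodes of the rooted tree obtained from $M$ by contracting them. Visit the non-root cells in a fixed order, parents before children. For each, keep the lightest candidate joining it to its $2^{J-j}$-th ancestor, or to the root cell if it has no such ancestor. The procedure stops and fails if the required candidate does not exist.
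\end{itemize}
Let $P_j$ be the tree formed by $M-F_j$ and the links of stage $j$. Let $P_J=M$ and $F_J=\emptyset$. In $P_{J_0}$ every other cell is linked to the root cell, so
\begin{equation}\label{eq:diam}
\diam(P_j)\lesssim r_j\qquad\text{for }0\le j\le J_0 .
\end{equation}

With high probability no stage fails. For $j\ge J_0$ this is a union bound. For $j<J_0$, the search explores a binomial random graph on $\kappa_j\gtrsim\delta^{-3}$ nodes with mean degree at least $L^2$. By Chernoff's bound, with probability $1-o(1/n)$ its layers grow by a factor of at least $L$ until one has $\kappa_j/8$ nodes, and the next layer contains all remaining nodes.

Moreover, whp no pair inside $\cC_0$ has two points of $\Pi$ below $2/n$, since the expected number of such pairs is $O(\delta^2)$. On this event each link $(e,t)$ has $X_e=t$. We always give the link $(e,t)$ the weight $t$. In particular $P_0$ has fewer than $\kappa_0\le\delta^3n$ edges outside $M$, each of weight at most $2/n$.

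Both procedures list the cells as $C_1,C_2,\ldots$ and the links as $\ell_2,\ell_3,\ldots$, where $\ell_i$ joins $C_i$ to an earlier cell. We will use the following property of these lists:
\begin{equation}\label{eq:stable}
\text{deleting a point other than $\ell_2,\ldots,\ell_i$ from $\Pi$ changes neither $C_1,\ldots,C_i$ nor $\ell_2,\ldots,\ell_i$.}
\end{equation}

\subsection{Obstacles}

A pair $e\notin T$ \emph{improves} a spanning tree $T$ if it is lighter than some edge on the path of $T$ joining its ends. If $T[S]$ is connected and no pair in $S$ improves $T$, then $\mst(S)=T[S]$. To control the outcome of a move, we must therefore keep improving pairs out of it.

A \emph{$j$-obstacle} is a point $(e,t)\in\Pi$, other than a link of stage $j$, such that $e\notin M$, $e\subset\cC_j$ and $\beta_e<t\le q_j$. A $j$-obstacle is also an $i$-obstacle for every $i<j$, and deleting it from $\Pi$ changes none of $P_0,\ldots,P_j$. By \eqref{eq:intensity},
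\begin{equation}\label{eq:obstacles}
\E\,\big|\{(e,t)\in\Pi: e\subset\cC_j,\ \beta_e<t\le q_j\}\big|\lesssim\eps_j^3n .
\end{equation}

\begin{lemma}\label{lem:improve}
Let $T$ be a spanning tree which contains $M-F_j$, and whose other edges lie inside $\cC_j$ and have weight at most $q_j$. If $e$ improves $T$, then either $e\in F_j$, or $e$ joins two different cells of stage $j$ and carries a link of stage $j$ or a $j$-obstacle.
\end{lemma}

\begin{proof}
Suppose $e\notin F_j$, so that $e\notin M$ and $X_e>\beta_e$. The ends of $e$ lie in different cells, since otherwise they are joined by the same path in $T$ and in $M$. The trees $T$ and $M$ differ only inside $\cC_j$, and both are connected on this set. So every edge on the path of $T$ joining the ends of $e$ has weight at most $\max(\beta_e,q_j)$, and hence $\beta_e<X_e<q_j$. The path of $M$ joining the ends of $e$ therefore lies in $G(\eps_j)$. It contains a cut, so $e\subset\cC_j$.
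\end{proof}

Let $\cQ$ be a set of pairs which is a function of $\Pi$ and of variables independent of $\Pi$. Say that a point $(e,t)\in\Pi$ is \emph{seen by $\cQ$} if $e$ belongs to the set $\cQ$ computed after deleting $(e,t)$ from $\Pi$.

\begin{lemma}\label{lem:mecke}
The expected number of $j$-obstacles seen by $\cQ$ is at most
\[
\E\sum_{e\in\cQ,\ e\subset\cC_j}(q_j-\beta_e)_+\le\frac{2\,\E|\cQ|}n .
\]
\end{lemma}

\begin{proof}
Condition on the variables independent of $\Pi$, which include $M$. Then apply the Mecke formula $\E\sum_{z\in\Pi}f(z,\Pi\setminus\{z\})=\int\E f(z,\Pi)\,dz$ \cite[Theorem~4.1]{LP}.
\end{proof}

By convention, a set defined in terms of an object whose construction has failed is empty.

\subsection{From one scaffold to the next}

\begin{proof}[Proof of Proposition~\ref{prop:scaffolds}(b)]
Fix $1\le j\le J$. We list the $\kappa_{j-1}-1$ edges of $P_j\setminus P_{j-1}$ as $f_1,f_2,\ldots$, as follows. If $j<J$, go through the cells $C_1,C_2,\ldots$ of stage $j$. For each $C_i$, list first the link $\ell_i$, and then the edges of $F_{j-1}$ inside $C_i$ in order of their distance from $\ell_i$. In $C_1$, use the distance from a fixed vertex. If $j=J$, list the edges of $F_{J-1}$ from the root downwards, and regard them as the links of stage $J$.

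Let $P^{(0)}=P_{j-1}$. Obtain $P^{(i)}$ from $P^{(i-1)}$ by adding $f_i$ and deleting the heaviest edge of the resulting cycle. Let $S_i$ be the vertex set of this cycle. Thus $P^{(i)}$ is the minimum spanning tree of $P_{j-1}\cup\{f_1,\ldots,f_i\}$.

The deleted edge is always a link of stage $j-1$. Indeed, $P^{(i-1)}$ differs from $M$ only inside $\cC_j$, so the cycle lies in $\cC_j$. It must contain a link of stage $j-1$, because all the other edges present form a forest. These links are heavier than $q_j$, and the other edges of the cycle are not.

We claim that $|S_i|\lesssim r_j$. Suppose first that $j\le J_0$. By the choice of order, $f_1,\ldots,f_{i-1}$ lie in one subtree of $P^{(i-1)}$ which is made of edges of $M-F_j$ and links of stage $j$. This subtree has diameter $\lesssim r_j$. All other edges of $P^{(i-1)}$ belong to $P_{j-1}$. Any path in $P^{(i-1)}$ thus consists of at most one path in this subtree and at most two paths of $P_{j-1}$, and the claim follows from \eqref{eq:diam}.

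If $j>J_0$, then we are undoing one round of pointer jumping. The edge $f_i$ joins a cell $C$ to its new parent $C'$. If $C'$ is the root cell, then it is also the old parent of $C$. Otherwise $C'$ is already linked to its own new parent, which is the old parent of $C$. By induction on $i$, the cycle meets at most three cells and the deleted edge is the old link of $C$. This proves the claim.

It remains to show that whp no pair in $S_i$ improves $P^{(i)}$, since the move on $S_i$ then turns $P^{(i-1)}$ into $P^{(i)}$. We apply Lemma~\ref{lem:improve} at stage $j-1$ and consider the three possibilities.

A cut of stage $j-1$ which has not yet been inserted has an end which is not a port of stage $j$, because ports are not adjacent in $M$. This end has degree one in $P^{(i-1)}+f_i$, so it is not in $S_i$. Next, a link of stage $j-1$ cannot improve the minimum spanning tree of a graph containing it.

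Finally, suppose an improving pair in $S_i$ carries a $(j-1)$-obstacle. This point is none of $f_1,\ldots,f_i$, so by \eqref{eq:stable} its deletion does not change $S_i$. It is therefore seen by the set $\cQ$ of all pairs contained in one of $S_1,S_2,\ldots$. (If stage $j$ fails, we include the sets defined before the failure; they obey the same size bound.) By Lemma~\ref{lem:mecke}, the probability that this happens for some $i$ is
\[
\lesssim\kappa_{j-1}r_j^2/n\lesssim1/r_j\le\delta .
\]
A union bound over the $O(L)$ stages completes the proof, since $r_j\le2r^*$.
\end{proof}

\subsection{Removing the other edges of \texorpdfstring{$H$}{H}}

When $m$ is large, no single scaffold will serve for all the edges of $H$. We show that an edge can fail at all the stages $0,\ldots,j$ only if its path in $P_0$ already contains a $j$-obstacle.

\begin{proof}[Proof of Proposition~\ref{prop:scaffolds}(c)]
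Write $P_j(e)$ for the vertex set of the path of $P_j$ joining the ends of $e$. Say that $e\in H\setminus M$ is \emph{blocked} at stage $j$ if some pair in $P_j(e)$ improves $P_j$. By \eqref{eq:diam}, it suffices to show that whp no edge is blocked at all the stages $0,\ldots,J_0$. The ends of a cut in $F_j$ are leaves of $P_j$, and $e$ is not itself a cut, so $P_j(e)$ contains no such cut. By Lemma~\ref{lem:improve}, a blocking pair joins different cells and carries a $j$-obstacle.

Let $\cB_j$ be the set of $e\in H$ such that some pair in $P_0(e)$ joins different cells of stage $0$ and carries a $j$-obstacle. These sets decrease with $j$. We claim that
\begin{equation}\label{eq:blocked}
\E|\cB_j|\lesssim\delta^{-6}\eps_j^3\,m/n .
\end{equation}
For $j=0$, Lemma~\ref{lem:mecke} applied to the pairs in $P_0(e)$ gives the stronger bound $\E|\cB_0|\lesssim mr_0^2/n$.

Let $j\ge1$. The tree which the links of stage $0$ form on the cells is independent of the points of $\Pi$ below $q_j$. Its law is invariant under permutations of the cells, and its diameter is at most $2L$. By double counting, two given cells lie together on at most $\binom{2L+1}2$ of its paths in expectation. Since cells have $\lesssim\delta^{-3}$ vertices, the expected number of pairs $e$ of sites for which $P_0(e)$ meets both given cells is $\lesssim\delta^{-6}$. Each pair of sites is an edge of $H$ with probability $m/\binom n2$. Together with \eqref{eq:obstacles}, this proves \eqref{eq:blocked}.

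In particular $\E|\cB_{J_0}|\lesssim\delta^{-6}\eps^3m/n=\delta^3$, so whp $\cB_{J_0}$ is empty. An edge $e$ which is blocked at every stage then belongs to $\cB_{j-1}\setminus\cB_j$ for some $1\le j\le J_0$. Let $z$ be a $j$-obstacle on a pair in $P_j(e)$. The point which puts $e$ in $\cB_{j-1}$ is not a $j$-obstacle, so it is not $z$. Deleting $z$ therefore leaves $e$ in $\cB_{j-1}$, and it does not change $P_j(e)$. Hence $z$ is seen by the set of all pairs contained in $P_j(e')$ for some $e'\in\cB_{j-1}$. By Lemma~\ref{lem:mecke}, \eqref{eq:scales} and \eqref{eq:blocked}, such a point exists with probability
\[
\lesssim\delta^{-6}\eps_j^3\frac mn\cdot\frac{r_j^2}n\lesssim\frac{\delta^{-6}m}{r_jn^2}+\frac{\delta^3r_j^2}n\lesssim\delta^{10}+n^{-1/3}.
\]
Summing over $j$ completes the proof.
\end{proof}

\section{Reaching the first scaffold}\label{sec:first}

In this section we prove Proposition~\ref{prop:scaffolds}(a). Almost all of the $n-1$ edges must be replaced, so the moves involve too many pairs for a direct application of Lemma~\ref{lem:mecke}. We proceed in three steps. We first reduce the depth of $T_0$. We then attach almost every vertex directly to a small subtree of $M$, which we call the hub. Finally we insert $P_0$; thanks to the hub, most of these last moves involve only one branch of $P_0$.

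\subsection{Reducing the depth}

Root $T_0$ at a vertex $o$.

\begin{lemma}\label{lem:shorten}
There are a deterministic graph $\Gamma$ on $[n]$ with maximum degree $\lesssim1$, and deterministic sets $N(x)$ of size $\lesssim1$ containing $x$ and its neighbours in $\Gamma$, with the following property. A procedure which reads only the weights of the edges of $\Gamma$ succeeds whp in turning $T_0$ into a tree $T_1$ by moves of size $\lesssim1$. When it succeeds, for every $x$ the path of $T_1$ from $x$ to $o$ lies in $N(x)$, and is determined by the weights of the edges of $\Gamma[N(x)]$.
\end{lemma}

\begin{proof}
Let $a=\lceil L^3\rceil$ and $t=a(\lceil\log_2n\rceil+1)$. We first treat a path with at least $2t$ vertices. Bisect it recursively, splitting each interval $I$ with more than $4t$ vertices into halves $I^-$ and $I^+$. If $I$ is split, let $Z(I)$ consist of the first $t$ and last $t$ vertices of each half. Otherwise let $Z(I)=I$. If $I$ has depth $d\ge0$ in the recursion, let $U$ and $U'$ be the sets of vertices in positions $da+1,\ldots,(d+1)a$ from its left and right ends, respectively.

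With probability $1-e^{-\Omega(L^2)}$, the tree $\mst(Z(I))$ has an edge between $U$ and $U'$. Indeed, with probability $1-e^{-\Omega(a)}$ at most $a/4$ pairs in $U$ are lighter than $1/(4a)$, so at least $a/2$ vertices of $U$ are in no such pair. For each of these vertices independently, with probability at least $a/(8t)$, its lightest edge to $Z(I)\setminus U$ is lighter than $1/(4a)$ and ends in $U'$. Such an edge belongs to $\mst(Z(I))$. Let $x_Iy_I$ be the first edge of $\mst(Z(I))$ between $U$ and $U'$, in a fixed order.

Process the intervals from the deepest upwards. We maintain that after $I$ is processed, the path joining its ends follows the original path up to $x_I$, crosses $x_Iy_I$, and then follows the original path again. Just before $I$ is processed, the path $\Sigma(I)$ joining its ends therefore lies in $Z(I)$ and contains $U\cup U'$. Make the move on the part $S$ of $\Sigma(I)$ from $x_I$ to $y_I$. Since $S\subset Z(I)$, we have $x_Iy_I\in\mst(S)$, as required.

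Fix a vertex $z$. By induction on $I\ni z$, the union of the sets $\Sigma(I')$ with $z\in I'\subset I$ is connected after $I$ is processed. Moreover, the tree it induces is determined by the weights inside the sets $Z(\cdot)$ of these intervals $I'$ and of their halves. In the end, $z$ is thus joined to both ends of the path within $O(L)$ deterministic sets $Z(\cdot)$, by paths determined by the weights inside these sets.

For a general tree, use the heavy path decomposition \cite{ST}. This partitions the vertices into downward paths, so that every path to $o$ meets at most $1+\log_2n$ of them. Apply the above procedure to each of these paths which has at least $2t$ vertices. Let $\Gamma$ be the union of the cliques on the sets $Z(I)$. The route from $x$ to $o$ enters the same heavy paths at the same vertices as before. Let $N(x)$ be the union of the sets $Z(\cdot)$ used for these entry vertices, including $x$, and of the shorter heavy paths met on the way.
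\end{proof}

\subsection{The hub}

Let $b=\lceil\delta^{-5/2}\rceil$ and $\theta=L^2/b$. Since $M$ has maximum degree at most $2L^2$, it contains $\gtrsim n/b$ disjoint subtrees with $b$ vertices. The \emph{hub} $A$ is the vertex set of one of these, chosen uniformly and independently of $\Pi$, $Y$ and the labels. Each site belongs to $A$ with probability $\lesssim b/n$, and $b\delta^3\le2\delta^{1/2}$. So by \eqref{eq:obstacles}, whp
\begin{equation}\label{eq:hub}
\text{$A$ contains no end of a cut and no end of a $0$-obstacle.}
\end{equation}
In particular $P_0[A]=M[A]$. From now on we root our trees at $A$, regarded as a single vertex.

Call a pair \emph{light} if it belongs to $G(L^2)$. Define \emph{model weights} $\tilde X_e=p_{L^2}+Y_e$. Then $X_e\le\tilde X_e$, with equality unless $e$ is light. By a union bound, whp
\begin{equation}\label{eq:theta}
\text{every vertex outside $A$ has an edge $e$ to $A$ with $X_e\le\tilde X_e\le\theta$.}
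\end{equation}

Let $W$ be the union of the paths of $T_1$ from the vertices of $A$ to $o$. Then $W\subset N(A):=\bigcup_{x\in A}N(x)$, so $|W|\lesssim b$. Make the move on $W$. The tree $\mst(W)$ consists of $M[A]$ and the minimum spanning tree $\mst(W/A)$ of the complete graph on $W$ with $A$ contracted. For $x\notin A$, let $\pi(x)$ be the set of vertices outside $A$ on the path from $x$ to $A$ after this move. Call $x\notin W$ \emph{free} if every pair in $\pi(x)$ which is not contained in $W$ has weight greater than $\theta$. The parent of a free vertex is free or belongs to $W$.

Go through the free vertices $x$, parents first. For each, make the move on the set $S$ formed by $A$ and the current path from $x$ to $A$. By induction, $S\subset A\cup\pi(x)$ and the current tree on $S\setminus\{x\}$ is $\mst(S\setminus\{x\})$. By \eqref{eq:theta}, every edge from $x$ to $S\setminus A$ is the heaviest edge of a cycle in $S$. The move therefore replaces the edge from $x$ to its parent by the lightest edge from $x$ to $A$, and changes nothing else. We reach a tree $T_2$ in which every free vertex has parent $A$.

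We would like $T_2$ to be independent of $P_0$, and we compare it with a tree which is. Repeat the definitions of $T_1$, $W$, $\mst(W/A)$, $\pi(x)$, free vertices and $T_2$ using the model weights, and mark the results with tildes. These objects depend only on $Y$ and the set of labels of $A$. Let $D$ be the set of labels outside $A$ whose parent in $\tilde T_2$ is not $A$.

\begin{lemma}\label{lem:model}
With high probability $\max_x|\tilde\pi(x)|\lesssim1$ and $|D|\lesssim n/b$.
\end{lemma}

\begin{proof}
Condition on the labels of $A$. Obtain $X'$ from $\tilde X$ by resampling the weights of the edges of $\Gamma$. Then $X'$ is independent of $\tilde W$. Prim's algorithm for $X'$ on $\tilde W$, started from any vertex, visits the other vertices in uniformly random order. It thus reaches $A$ within $L^2|\tilde W|/b\lesssim1$ steps, except with probability $O(e^{-L^2})$. The edges it has chosen by then belong to $\mst(\tilde W/A)$. So for the weights $X'$, whp this tree has depth $\lesssim1$.

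Let $z$ be the number of edges of $\Gamma[N(A)]$ with $\min(\tilde X_e,X'_e)\le\theta$. Then $\E z\lesssim b\theta\lesssim1$. By \eqref{eq:theta}, changing the other weights from $\tilde X$ to $X'$ does not affect $\mst(\tilde W/A)$. Changing a single weight alters a minimum spanning tree by at most one exchange. The trees for $\tilde X$ and $X'$ therefore differ in at most $z$ edges, so whp the former also has depth $\lesssim1$. Since $\tilde\pi(x)\setminus\tilde W\subset N(x)$, the first claim follows.

A pair in $\tilde\pi(x)$ which is not contained in $\tilde W$ has an end in $N(x)$. There are $\lesssim1$ edges of $\Gamma$ with an end in $N(x)$, and each has model weight at most $\theta$ with probability at most $\theta$. The set $\tilde\pi(x)$ is determined by the weights on $\Gamma$ and inside $\tilde W$, and the remaining weights are independent of these. So the probability that $x\notin\tilde W$ is not free, while $\tilde\pi(x)$ obeys the first claim, is $\lesssim\theta$. Markov's inequality gives $|D|\lesssim n\theta+b\lesssim n/b$ whp.
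\end{proof}

For $x\notin A$ let $N^+(x)=(N(x)\cup\tilde\pi(x))\setminus A$. Call $x$ \emph{defective} if $N^+(x)$ contains a light pair.

\begin{lemma}\label{lem:compare}
With high probability, every $x\notin A$ which is not defective has the same parent in $T_2$ and in $\tilde T_2$, and the parent in $T_2$ of every $x\notin A$ lies in $N^+(x)\cup A$.
\end{lemma}

\begin{proof}
Given the labels of $A$, the other labels are placed uniformly, and $|N(A)|\lesssim b$. So with probability $1-n^{-1+o(1)}$, every light pair in $N(A)$ lies inside $A$, and no edge of $\Gamma$ lies inside $A$. On this event no edge of $\Gamma[N(A)]$ is light, so $W=\tilde W$, and $\mst(W/A)$ is the same for both sets of weights. This proves both statements for $x\in W$.

If $x\notin W$, its parent in $T_2$ lies in $N(x)\cup A$. If in addition $x$ is not defective, then no edge of $\Gamma[N(x)]$ is light. Hence $\pi(x)=\tilde\pi(x)$ as paths, and $x$ is free for both sets of weights or for neither.
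\end{proof}

\subsection{Inserting the first scaffold}

The \emph{arm} of a vertex is the set of vertices outside $A$ on its path to $A$ in $P_0$. By \eqref{eq:diam}, arms have size $\lesssim1/\delta$. For $Q$ disjoint from $A$, let $\cl(Q)$ be the smallest set which contains $Q$ and, with each of its elements, contains all the ancestors of that element outside $A$, both in $P_0$ and in $\tilde T_2$. Let $S^*$ be the union of the sets $\cl(N^+(x))$ over all defective $x$.

\begin{lemma}\label{lem:closure}
With high probability, the set $S^*$ and all the sets $\cl(\{x\})$, $x\in D$, have size $\lesssim1/\delta$, and none of them contains both ends of a cut.
\end{lemma}

\begin{proof}
Condition on everything built on the sites, on $Y$, and on the labels of $A$. Assume \eqref{eq:hub} and the conclusion of Lemma~\ref{lem:model}. The other labels are assigned uniformly to the other sites.

Let $Q$ be a set of $\lesssim1$ labels, and condition also on the sites of at most two of them. We explore $\cl(Q)$ as follows. Declare the labels in $Q$ and their ancestors in $\tilde T_2$ to be \emph{seeds}. For each seed in turn, reveal its site if this is not yet known, and then reveal the unknown labels on its arm. Whenever a label revealed on an arm belongs to $D$, declare its ancestors in $\tilde T_2$ to be seeds as well. At the end, the revealed labels form $\cl(Q)$.

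Each label revealed on an arm belongs to $D$ with conditional probability $\lesssim1/b$. Until $L$ of them have done so, there are $\lesssim1$ seeds and $\lesssim1/\delta$ revealed labels. Since $1/(b\delta)\le\delta^{3/2}$, the probability of ever finding $L$ labels of $D$ on the arms is at most $\delta^L\le n^{-3}$. So with probability at least $1-n^{-3}$, there are $\lesssim1$ seeds and $|\cl(Q)|\lesssim1/\delta$. Two given labels form a light pair with probability $\lesssim1/n$, so the expected number of defective vertices is $\lesssim1$. The size bounds follow.

The ends of cuts are leaves of $P_0$, so the exploration can meet them only as the sites of seeds. When the site of a seed is revealed, it is uniform over at least $n/2$ sites. Hence $\cl(\{x\})$ contains both ends of a cut with probability $\lesssim1/n$. The sum of these probabilities over $x\in D$ is $\lesssim1/b$.

For $S^*$, fix $x$ and $y,y'\in N^+(x)$. The probability that $yy'$ is light and contains an end of a cut is $\lesssim\kappa_0/n^2\le\delta^3/n$. Given the sites of $y$ and $y'$, the probability that some other seed in the exploration of $\cl(N^+(x))$ is placed at an end of a cut is $\lesssim\delta^3$. Summing over the $\lesssim n$ triples $(x,y,y')$, we find that $S^*$ contains an end of a cut with probability $\lesssim\delta^3$.
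\end{proof}

\begin{lemma}\label{lem:clean}
With high probability, no pair in $A\cup S$ improves $P_0$ whenever $S$ is the set $S^*$, a set $\cl(\{x\})$ with $x\in D$, or an arm.
\end{lemma}

\begin{proof}
An arm contains at most one leaf of $P_0$, so it contains no cut. By Lemmas~\ref{lem:improve} and~\ref{lem:closure} and by \eqref{eq:hub}, it remains to exclude $0$-obstacles on pairs in $S$ which join different cells.

Deleting a $0$-obstacle $(e,t)$ changes none of $P_0$, $A$ and $\tilde T_2$. It can change $S^*$ only if $e$ lies inside some set $N^+(x)$. These sets contain $\lesssim n$ pairs of labels in all, so by \eqref{eq:obstacles} the probability that one of them carries a $0$-obstacle is $\lesssim\delta^3$. We may therefore apply Lemma~\ref{lem:mecke}, discarding any sets for which the bounds of Lemmas~\ref{lem:model} and~\ref{lem:closure} fail.

The sets $S^*$ and $\cl(\{x\})$, $x\in D$, contain $\lesssim n/(b\delta^2)\le\delta^{1/2}n$ pairs in all. Their contribution is $\lesssim\delta^{1/2}$.

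Since $|\cC_0|=O(\delta n)$, the arms contain $\lesssim n$ pairs inside $\cC_0$. Those with $\beta_e>p_{-\sqrt\delta}$ satisfy $q_0-\beta_e\le2\sqrt\delta/n$, so they contribute $\lesssim\delta^{1/2}$. Any other pair which joins different cells lies in a component of $G(-\sqrt\delta)$ containing a cut. By Theorem~\ref{thm:geometry}(i) there are $\lesssim\kappa_0\delta^{-2}\le\delta n$ such pairs, so they contribute $\lesssim\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scaffolds}(a)]
We have reached $T_2$ by moves of size $\lesssim b$. By Lemma~\ref{lem:compare}, the set $A\cup S^*$ is connected in $T_2$, and we make the move on it. By Lemma~\ref{lem:clean}, this gives each vertex of $S^*$ its parent edge in $P_0$. Since $S^*$ contains all defective vertices, every vertex now has either its parent in $P_0$ or its parent in $\tilde T_2$.

In any such tree, each set $A\cup\cl(\{x\})$ is connected. We make the moves on these sets for all $x\in D$. By Lemma~\ref{lem:clean}, each move gives the vertices involved their parent edges in $P_0$.

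Every vertex which has not yet been treated now has parent $A$. Go through these vertices in increasing order of depth in $P_0$, and for each make the move on the union of $A$ and its arm. This set is connected at that time, and Lemma~\ref{lem:clean} applies once more. The final tree is $P_0$, and all moves have size $\lesssim b$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorems~\ref{thm:main} and~\ref{thm:approx} leave several questions open.
\begin{itemize}
\item What is the polylogarithmic factor in Theorem~\ref{thm:main}? The growth process of Section~\ref{sec:lower} may be set off by a single unusually dense ball, so we would not expect the order to be exactly $m^{1/6}$ when $H$ is sparse.
\item Is $\cost'(\rK_n,H_n)$ asymptotic to the least $k$ for which every edge of $H_n$ is $k$-admissible? Our proofs show that the two agree up to polylogarithmic factors.
\item Can moves of bounded size turn any given spanning tree into one of weight $\zeta(3)+o(1)$?
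\item Our sequences are chosen with knowledge of all the weights. How large must the moves be if they are chosen at random? The corresponding question for moves of bounded weight was raised in \cite{ABC}.
\end{itemize}

\appendix

\section{The geometry of the minimum spanning tree}\label{app:geometry}

In this appendix we prove Theorem~\ref{thm:geometry}. We follow the giant component along a geometric sequence of times, as in \cite{ABR}. Let $\gamma>0$ be a small constant, and let $\Lambda$ be the set of numbers $L^2(1+\gamma)^{-i}$, $i\ge0$, which are at least $\eta_*/2$. Then $|\Lambda|=O(L)$. Write $\bar\eta=\min(\eta,1)$.

\begin{fact}\label{fact:giant}
With high probability, for all $\eta\in\Lambda$ we have $|\cC(\eta)|=\Theta(\bar\eta n)$, and in both graphs $G(-\bar\eta)$ and $G((1+\gamma)\eta)-\cC(\eta)$ all components have $O(L/\bar\eta^2)$ vertices and all paths have length $O(L/\bar\eta)$.
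\end{fact}

\begin{proof}
Let $\rho$ be the survival probability of a Poisson$(1+\eta)$ branching process. For bounded $\eta$ we have $\rho=\Theta(\eta)$ and $(1+\eta)(1-\rho)\le1-\Omega(\eta)$. By \cite[Theorem~4]{BR}, for any fixed $c>0$,
\[
\mathbb{P}\Big(\big||\cC(\eta)|-\rho n\big|\ge c\rho n\Big)\le e^{-\Omega(\eta^3n)}.
\]
When $\eta$ exceeds a large constant, a union bound over vertex sets with no outgoing edge shows that at most $n/(4+4\eta)$ vertices lie outside $\cC(\eta)$, except with probability $o(1/n)$.

In either case, if $\gamma$ is small, then a random graph on $n-|\cC(\eta)|$ vertices with edge probability $p_{(1+\gamma)\eta}$ has mean degree $1-\Omega(\bar\eta)$. So does $G(-\bar\eta)$. In such a graph, the stated bounds hold with probability $1-o(1/n)$, by Chernoff's bound for the exploration of a component and by counting paths. Given $\cC(\eta)$, the weights on its complement are conditioned only on the absence of a larger component, and this event has probability $1-o(1)$.
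\end{proof}

Since whp $G(L^2)$ is connected and has maximum degree at most $2L^2$, part (i) of the theorem follows by monotonicity. Summing the bounds on path lengths over $\Lambda$ also gives that, for $\sigma\in\Lambda$ with $\sigma\le1$,
\begin{equation}\label{eq:depth}
\text{every vertex is within distance $L^2/\sigma$ of $\cC(\sigma)$ in $M$.}
\end{equation}

We will use the following symmetry twice. Condition on the weighted graph $G(\eta)$, and on the weighted graph obtained from $\rK_n$ by contracting $\cC(\eta)$ and keeping the lightest of any parallel edges. This determines $M$, except for the vertices of $\cC(\eta)$ at which the components of $M-\cC(\eta)$ are attached. These vertices are independent and uniform in $\cC(\eta)$.

For $Q\subset\cC(\sigma)$ and $\eta\ge\sigma$, let $Q(\eta)$ be the set of vertices of $\cC(\eta)$ whose nearest vertex of $\cC(\sigma)$ in $M$ belongs to $Q$.

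\begin{lemma}\label{lem:transport}
Let $\sigma\in\Lambda$ with $\sigma\le1$. Let $Q\subset\cC(\sigma)$ be determined by the weighted graph $G(\sigma)$, with $|Q|\ge L^8\sigma^{-2}$. On the event of Fact~\ref{fact:giant}, except with probability $e^{-\Omega(L^3)}$, we have $|Q(\eta)|=\Theta(|Q|\bar\eta/\sigma)$ for all $\eta\in\Lambda$ with $\eta\ge\sigma$.
\end{lemma}

\begin{proof}
Let $\eta'=(1+\gamma)\eta$ and condition as above. Then $|Q(\eta')|-|Q(\eta)|$ is a sum of independent terms, one for each component of $M[\cC(\eta')]-\cC(\eta)$, and each term is $O(L\sigma^{-2})$. The conditional mean of $|Q(\eta')|$ is $|Q(\eta)||\cC(\eta')|/|\cC(\eta)|\ge L^8\sigma^{-2}$. By Bernstein's inequality, the relative error exceeds $L^{-2}$ with probability $e^{-\Omega(L^3)}$. Over the $O(L)$ steps, the ratio $|Q(\eta)|/|\cC(\eta)|$ therefore changes by a factor $1+o(1)$.
\end{proof}

\begin{lemma}\label{lem:base}
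With high probability, for all $\sigma\in\Lambda$ with $\sigma\le1$ and all $y\in\cC(\sigma)$,
\[
|B(y,1/\sigma)\cap\cC(\sigma)|\le L^2\sigma^{-2}\qquad\text{and}\qquad|B(y,3L^9/\sigma)\cap\cC(\sigma)|\ge L^8\sigma^{-2}.
\]
\end{lemma}

\begin{proof}
The first set lies in a ball of radius $1/\sigma$ in $G(\sigma)$. The size of a ball of radius $i$ in $G(\sigma)$ is dominated by the total size $Z_i$ of generations $0,\ldots,i$ of a branching process with binomial offspring of mean at most $1+\sigma$. Let $u=\sigma^2/20$ and $\psi_i=\log\E e^{uZ_i}$. Then $\psi_0=u$, and as long as $\psi_i\le\sigma$,
\[
\psi_{i+1}\le u+(1+\sigma)(e^{\psi_i}-1)\le u+(1+\sigma)^2\psi_i .
\]
By induction $\psi_i\le e^2(i+1)u\le\sigma$ for $i\le1/\sigma$. By Markov's inequality, the first bound fails for given $y$ and $\sigma$ with probability at most $e^{1-L^2/20}$.

For the second bound, let $\ell=\lceil L^9/\sigma\rceil$ and $s=\lfloor\ell/(10\sigma)\rfloor$, so that $L^8\sigma^{-2}\le s\le\sigma n/2$. Fix $\ell$ vertices and explore their components in $G(-\sigma)$, ignoring the pairs among them. Until $s$ vertices have been found, we can test each vertex against $n-s$ new vertices. If the exploration dies out after $t<s$ vertices, then the first $t(n-s)$ tests had $t-\ell$ successes. The mean number of successes lies between $(1-2\sigma)t\ge t-\ell/5$ and $s$. So the exploration dies out with probability at most
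\[
s\exp\big(-(4\ell/5)^2/(2s)\big)\le se^{-3\sigma\ell}.
\]
The expected number of paths with $\ell$ vertices in $G(\sigma)$ is at most $ne^{\sigma\ell}$, and the exploration is independent of the edges of the path. So whp, for every such path, the components of $G(-\sigma)$ which meet it contain at least $s$ vertices in total. By Fact~\ref{fact:giant}, these vertices are within distance $\ell$ of the path in $M$.

Apply this to a path of $M[\cC(\sigma)]$ starting at $y$. If there is no such path with $\ell$ vertices, then the ball contains all of $\cC(\sigma)$, and the bound again holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}(ii)]
Choose $\sigma\in\Lambda$ with $\sigma\le1/r<(1+\gamma)\sigma$, and let $y$ be the vertex of $\cC(\sigma)$ nearest to $x$. By monotonicity we may replace $\eta$ by its neighbours in $\Lambda$.

For the upper bounds, enlarge $B(y,1/\sigma)\cap\cC(\sigma)$ by a fixed rule to a set $Q\subset\cC(\sigma)$ of size $\lceil L^8\sigma^{-2}\rceil$. Then $B(x,r)\cap\cC(\eta)\subset Q(\eta)$, and $|Q(\eta)|\lesssim\bar\eta r^3$ by Lemma~\ref{lem:transport}. Taking $\eta=L^2$ bounds the whole ball.

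For the lower bound let $Q=B(y,3L^9/\sigma)\cap\cC(\sigma)$. By \eqref{eq:depth} we have $Q(\eta)\subset B(x,L^{10}r)$, and $|Q(\eta)|=\Omega(L^8\eta r^3)$ by Lemmas~\ref{lem:transport} and~\ref{lem:base}. In all, Lemma~\ref{lem:transport} is applied to $O(nL)$ sets, two for each choice of $y$ and $\sigma$, so a union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}(iii)]
Let $\ell=\lfloor L^2\rfloor$ and $\sigma\le1/2$. Fix a sequence of $\ell$ distinct vertices and split it into $\lfloor\ell/2\rfloor$ consecutive pairs. Call a pair \emph{good} if no edge of $G(\sigma)$ joins it to a vertex outside the sequence. The pairs are good independently, each with probability at least $e^{-3}$. So fewer than $\ell/100$ are good with probability at most $e^{-c\ell}$, for an absolute constant $c\in(0,1)$. Choose $\sigma\in\Lambda\cap[c/4,c/2]$. The expected number of paths with $\ell$ vertices in $G(\sigma)$ is at most $ne^{\sigma\ell}$, so whp each of them has at least $\ell/100$ good pairs.

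A good pair on a path of $M[\cC(\sigma)]$ is a bare edge, unless a component of $M-\cC(\sigma)$ is attached to it. There are at most $n$ attachment points, and they are independent and uniform in a set of size $\Omega(n)$. Each pair is therefore missed with probability bounded away from zero. The events that disjoint pairs are hit are negatively associated \cite{DR}, so all the good pairs of a given path are hit with probability $e^{-\Omega(\ell)}$. There are at most $n^2$ paths in $M[\cC(\sigma)]$. Finally, by \eqref{eq:depth}, every path of $M$ with at least $L^3$ vertices has a subpath with $\ell$ vertices in $\cC(\sigma)$.
\end{proof}

\end{document}
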